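# Quenched Scaling Limits of Invasion Percolation on Heavy-Tailed Branching Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the invasion percolation cluster (IPC) on a branching process tree whose offspring law is attracted to a stable law of any index $\alpha\in(0,2]$. Gündlach and van der Hofstad found the annealed scaling limit of the volume of the $k$-cut IPC for pure power laws with exponent other than $1$ and $2$, and conjectured a similar limit for balls. We prove limit theorems for cut volumes, generation sizes and ball volumes. They allow arbitrary slowly varying corrections, include both boundary exponents, and hold for almost every realisation of the tree.

For $\alpha\in(1,2]$ the whole cluster converges as a measured metric space, which proves the conjecture in this range. For $\alpha<1$ the conjecture fails as stated, and we prove the limit theorem that replaces it. At $\alpha=1$ a new regime appears: when $\mathbb P(X>y)\sim c/y$, the volume grows as $\exp\{(1+o(1))\sqrt{2k}\}$.

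## 1 Introduction

Let $\mathcal T$ be a branching process (BP) tree with root $\varnothing$ and offspring variable $X$, and give its edges independent uniform weights on $[0,1]$. *Invasion percolation* grows a subtree from the root by repeatedly adding the lightest edge on its boundary. The union $\mathcal I$ of these subtrees is the *invasion percolation cluster* (IPC). Although the rule has no parameter, the IPC resembles a percolation cluster at the critical value $p_c=1/\mathbb E[X]$.

The IPC has a single infinite ray $\varnothing=v_0,v_1,\ldots$, its *backbone*. Write $W_k$ for the largest weight on the backbone beyond $v_k$. We measure the IPC in three ways:

- $M_k$ is the volume of the *$k$-cut IPC*, the component of the root once the edge $\{v_k,v_{k+1}\}$ is deleted;
- $Z_k$ is the number of vertices at height $k$;
- $B_k=Z_0+\cdots+Z_{k-1}$ is the volume of the open ball of radius $k$.

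The *annealed* law $\mathbb P$ averages over the tree and the weights. The *quenched* law $\mathbb P^{\mathcal T}$ fixes the tree. Throughout, $X\ge1$, $\mathbb P(X=1)<1$, and one of the following holds:
$$
\begin{aligned}
\alpha\in(0,2):&\quad y\mapsto\mathbb P(X>y)\text{ is regularly varying with index }-\alpha;\\
\alpha=2:&\quad V(y):=\mathbb E[X(X-1);X\le y]\text{ is slowly varying.}
\end{aligned}\tag{1.1}
$$
Thus every law with finite variance has $\alpha=2$.

**Main innovations in this paper.** Gündlach and van der Hofstad [12, Theorem 1.3] determine the annealed scaling limit of $M_k$ when $\mathbb P(X>y)\sim cy^{-a}$ with $a\notin\{1,2\}$. We strengthen their theorem in three directions. We treat every law satisfying (1.1). We obtain the limits of $Z_k$ and $B_k$, and for $\alpha>1$ that of the cluster itself. Finally, all our limits are quenched as well as annealed.

**Notation.** For real $t\geq 0$ put $M_t=M_{\lfloor t\rfloor}$, $Z_t=Z_{\lfloor t\rfloor}$ and $B_t=\int_0^tZ_s\,ds$. Processes defined on $[0,\infty)$ are extended by zero to negative times. Paths converge in the Skorokhod $J_1$-topology on $D(\mathbb R)$, and tuples and sequences in the product topology. Trees converge in the Gromov–Hausdorff–Prokhorov (GHP) topology, in its local version [1] if they are unbounded. Constants $c,C$ may depend on the law of $X$ and may change from line to line.

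**Organisation of this section.** Section 1.1 contains the main theorem, Section 1.2 its ingredients, and Section 1.3 a comparison with earlier work.

### 1.1 Main results

Let $f(s)=\mathbb E[s^X]$ and $g(q)=1-f(1-q)$. Let $\theta(p)$ be the annealed survival probability of $p$-percolation on $\mathcal T$. Define
$$
\Theta_k=\theta(W_k),\qquad \delta(x)=1-\frac{qg'(q)}{g(q)}\quad\text{where }g(q)=x\in(0,1].\tag{1.2}
$$
A *pond* is a maximal stretch of the backbone on which $\Theta_k$ is constant, together with the finite trees attached to it. The constant is the *level* of the pond. We first describe the limit of a single pond.

**Definition 1.1 (Continuum pond).** For $\alpha\in[1,2]$, put $\rho=\alpha-1$ and
$$
\psi(\lambda)=(1+\lambda)\frac{(1+\lambda)^\rho-1}{\rho},\qquad \varphi=\psi'-1,
$$
where the fraction means $\log(1+\lambda)$ if $\rho=0$. Let $S$ be a subordinator with Laplace exponent $\varphi\circ\psi^{-1}$. Let $Y^l$ be a continuous-state branching process with mechanism $\psi$, started from $0$, that receives immigration with mechanism $\varphi$ during $[0,l]$ and none afterwards.

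For $\alpha>1$, let $\mathbf N$ be the excursion measure of the $\psi$-height process $H$, and let $\zeta$ be the duration of the excursion [10]. Since $\mathbf N(1-e^{-\lambda\zeta})=\psi^{-1}(\lambda)$, we have $\mathbf N(\zeta)=1$. Sample $(H,U)$ from the probability measure $\mathbf N(dH)\mathbf 1_{\{0\le u\le\zeta\}}du$. The *continuum pond* $\mathcal P$ is the measured real tree coded by $H$, and its *outlet* is the point coded by $U$.

Let $L^{\mathcal P}$ be the height of the outlet. Let $M^{\mathcal P}(t)$ be the mass attached at height at most $t$ to the segment from the root to the outlet. Let $Z^{\mathcal P}$ be the càdlàg density of the image of the mass measure under the height function; it exists by Theorem 1.6 below.

**Definition 1.2 (Limiting objects).** For $\alpha\in[1,2]$ set
$$
\mathsf M(t)=\sum_{i\in\mathbb Z}\xi_i^{-\alpha}M^i\big(\xi_i^\rho(t-s_i)\big),\quad
\mathsf Z(t)=\sum_{i\in\mathbb Z}\xi_i^{-1}Z^i\big(\xi_i^\rho(t-s_i)\big),\quad
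\mathsf B(t)=\int_{-\infty}^t\mathsf Z(s)\,ds,\tag{1.3}
$$
with the following ingredients.

(a) For $\alpha\in(1,2]$, let $(\xi_i)$ list in decreasing order a Poisson process with intensity $d\xi/\xi$ on $(0,\infty)$. Take independent continuum ponds $\mathcal P_i$, with functionals $L_i,M^i,Z^i$, and put $s_i=\sum_{j<i}\xi_j^{-\rho}L_j$. Multiply distances in $\mathcal P_i$ by $\xi_i^{-\rho}$ and masses by $\xi_i^{-\alpha}$, and glue the outlet of $\mathcal P_i$ to the root of $\mathcal P_{i+1}$. The completion, rooted at the limit point $i\to-\infty$, is the *continuum IPC* $\mathcal I_\alpha$.

(b) For $\alpha=1$, let $(s_i)$ be a unit-rate Poisson process on $\mathbb R$ with $s_0\le0<s_1$, and put $L_i=s_{i+1}-s_i$. Independently, let $\xi_0=1$ and let the ratios $\xi_{i+1}/\xi_i$ be i.i.d. uniform on $(0,1)$. Given these, the $M^i$ are independent copies of $S(\cdot\wedge L_i)$, and the $Z^i$ are independent copies of $Y^{L_i}$.

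(c) For $\alpha<1$ the limits are indexed by $\mathbb Z$ instead. Let $\vartheta_0=1$, and let the ratios $\vartheta_{i+1}/\vartheta_i$ be i.i.d., equal to $1$ with probability $\alpha$ and uniform on $(0,1)$ otherwise. Take independent Markov chains $(Y^i_n)_{n\ge1}$ with $Y^i_1\sim\mathrm{Gamma}(1-\alpha,1)$ and $\mathbb E[e^{-\lambda Y^i_{n+1}}\mid Y^i_n]=\exp\{-Y_n^i((1+\lambda)^\alpha-1)\}$. Set
$$
\mathsf M(j)=\sum_{i\le j}\vartheta_i^{-1}\sum_{n\ge1}Y^i_n,\qquad \mathsf Z(j)=\sum_{i<j}\vartheta_i^{-1}Y^i_{j-i},\qquad \mathsf B(j)=\sum_{i<j}\mathsf Z(i).
$$

**Theorem 1.3 (Scaling limits of the IPC).** *Assume (1.1). As $k\to\infty$, the following limits hold in distribution under $\mathbb P$, and also under $\mathbb P^{\mathcal T}$ for almost every $\mathcal T$.*

***Index $\alpha\in(1,2]$.*** *Choose $a_k$ with $\delta(1/a_k)\sim1/k$. Let $\mathcal I^{(k)}$ be the IPC with edges of length $1/k$ and vertices of mass $1/(ka_k)$. Then*
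$$
\Big(\mathcal I^{(k)},\ \Big(\frac{M_{kt}}{ka_k}\Big)_t,\ \Big(\frac{Z_{kt}}{a_k}\Big)_t,\ \Big(\frac{B_{kt}}{ka_k}\Big)_t\Big)\longrightarrow(\mathcal I_\alpha,\mathsf M,\mathsf Z,\mathsf B).
$$

***Index $\alpha=1$.*** *With $\Delta_k=\delta(\Theta_k)$, whether $\mathbb E[X]$ is finite or not,*
$$
\big(\Theta_k\Delta_kM_{k+t/\Delta_k}\big)_{t}\longrightarrow\mathsf M,\qquad
\Big(\big(\Theta_kZ_{k+t/\Delta_k}\big)_{t},\ \big(\Theta_k\Delta_kB_{k+t/\Delta_k}\big)_{t}\Big)\longrightarrow(\mathsf Z,\mathsf B).
$$

***Index $\alpha\in(0,1)$.***
$$
\big(\Theta_kM_{k+j},\ \Theta_kZ_{k+j},\ \Theta_kB_{k+j}\big)_{j\in\mathbb Z}\longrightarrow\big(\mathsf M(j),\mathsf Z(j),\mathsf B(j)\big)_{j\in\mathbb Z}.
$$

Lemma 2.1 makes $a_k$ explicit. With $\mu=\mathbb E[X]$,
$$
a_k\sim\begin{cases}
\mathbb E[X(X-1)]\,k/(2\mu^2)&\text{if }\mathbb E[X^2]<\infty,\\
c\mu^{-2}k\log k&\text{if }\mathbb P(X>y)\sim cy^{-2},\\
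\big(c\,\Gamma(2-\alpha)\mu^{-\alpha}k\big)^{1/(\alpha-1)}&\text{if }\mathbb P(X>y)\sim cy^{-\alpha},\ 1<\alpha<2.
\end{cases}
$$

Conjecture 1.4 of [12] asserts that $(B_{\lceil kt\rceil})_{t>0}$, normalised in the same way as $M_k$, has a non-degenerate limit process.

**Corollary 1.4 (Volume growth of balls).** *The following hold in both the annealed and the quenched sense.*

(a) *For $\alpha\in(1,2]$ the conjecture is true, with limit $\mathsf B$.*

(b) *For $\alpha<1$, both $k^{-1}\log B_k$ and $k^{-1}\log M_k$ tend to $1-\alpha$ in probability. Consequently, for any deterministic or random factors $x_k$, the only possible finite limit of $(x_kB_{\lceil kt\rceil})_{t>0}$ is zero.*

(c) *If $\mathbb P(X>y)\sim cy^{-1}(\log y)^{-b}$, then $\log B_k$ and $\log M_k$ are asymptotic in probability to*
$$
\sqrt{2(1-b)k}\ \ (b<1),\qquad 2\sqrt{k/\log k}\ \ (b=1),\qquad \big(c(b+1)k/\mu\big)^{1/(b+1)}\ \ (b>1).
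$$

### 1.2 Overview of the proof and additional results

**Geometry of the IPC.** To a level $x\in(0,1)$ we attach $q=g^{-1}(x)$, $w=q/x$ and $\eta=1-x$, and the generating functions
$$
f_x(s)=\frac{f(1-w+w\eta s)}{\eta},\qquad h_x(s)=\frac{f'(1-w+w\eta s)}{f'(1-q)}.
$$
Note that $f_x'(1)=1-\delta(x)$ and $h_x=f_x'/f_x'(1)$. An *$x$-forest* consists of an $h_x$-distributed number of independent BP trees with offspring generating function $f_x$. Write $\mathcal F_k$ for the finite forest attached to $v_k$, and $\mathcal G_m$ for the $\sigma$-field generated by $\mathcal T$ up to height $m$.

**Theorem 1.5 (Backbone decomposition).** *Under $\mathbb P$, $(\Theta_k)$ is a Markov chain with $\Theta_0$ uniform on $(0,1)$. From $x$ it jumps to a uniform point of $(0,x)$ with probability $\delta(x)$, and otherwise stays at $x$. Given the chain, the $\mathcal F_k$ are independent $\Theta_k$-forests.*

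*Let $\mathbb P_x$ be the law of this construction started from $\Theta_0=x$. Given $\mathcal G_m$ and $\Theta_m$, the subtree of the IPC rooted at $v_m$ has law $\mathbb P_{\Theta_m}$.*

Hence the levels of the ponds form a Poisson process with intensity $dy/y$ on $(0,1)$. Under $\mathbb P_x$ they consist of $x$ and such a process on $(0,x)$. Given the levels, the ponds are independent. A pond at level $x$ has a geometric number $L\ge1$ of backbone vertices, with mean $1/\delta(x)$, and each carries an independent $x$-forest.

**Scaling limit of a pond.**

**Theorem 1.6 (Convergence of one pond).** *Let $\alpha\in[1,2]$. Let $L,M,Z$ refer to a single pond at level $x$, and write $\delta=\delta(x)$. Let $E$ be standard exponential. As $x\to0$,*
$$
\big(\delta L,(x\delta M_{t/\delta})_t\big)\to\big(E,S(\cdot\wedge E)\big),\qquad \big(\delta L,(xZ_{t/\delta})_t\big)\to\big(E,Y^E\big).
$$
*If $\alpha>1$, give the pond edges of length $\delta$ and vertices of mass $x\delta$, and mark its last backbone vertex. It then converges to $\mathcal P$ in the GHP topology with root and mark. This holds jointly with the limits above, which equal $L^{\mathcal P}$, $M^{\mathcal P}$ and $Z^{\mathcal P}$.*

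**Dependence on the tree.** The next estimate shows that a quenched expectation depends very little on the distant generations of $\mathcal T$.

**Theorem 1.7 (Self-averaging).** *There are $c,C>0$ such that, for every $m$ and every measurable $[0,1]$-valued function $F$ of the weighted IPC,*
$$
\mathbb E\Big[\big(\mathbb E^{\mathcal T}[F]-\mathbb E[F\mid\mathcal G_m]\big)^2\Big]\le Ce^{-cm}.
$$

**Completion of the proof.** We concatenate ponds to obtain the annealed limits, with some uniformity in the starting level. We then restart the IPC at $v_m$, with $m$ of order $\log k$, and apply Theorem 1.7.

### 1.3 Literature overview, discussion and open problems

**Invasion percolation on trees.** Angel, Goodman, den Hollander and Slade [3] found the backbone decomposition on regular trees, together with the limit laws of $Z_k$ and $B_k$. Angel, Goodman and Merle [4] obtained the metric scaling limit there by cutting the cluster into ponds. On the Poisson-weighted infinite tree, the ponds were described by Addario-Berry, Griffiths and Kang [2]. For that model, Angel and Sénizergues [5] build the scaling limit from Brownian trees indexed by a Poisson process with intensity $d\xi/\xi$. Definition 1.2(a) is the stable counterpart of their construction.

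On BP trees, Michelen, Pemantle and Rosenberg [16] studied the backbone and $(W_k)$. The closest work to ours is [12], and its sequel [11] treats cumulative weights. Theorem 1.5 is essentially contained in [3, 12, 16]. We prove it because we need it for general $X$ and conditionally on $\mathcal G_m$.

**Quenched results.** Archer and Vogel [7] and Archer and Lions [6] prove quenched limits for *critical Bernoulli* percolation on BP trees. Comparing two independent copies in one environment is a standard method, see [6, 9]. What we add is a coupling and an exponential intersection bound for two invasions, valid also when $\mathbb E[X]=\infty$.

**Comparison with [12].** For $\alpha>1$, the process $\mathsf M$ has independent increments given $(\xi_i,s_i)$. This is the Cox process description of [12]. For finite variance, $\varphi\circ\psi^{-1}(\lambda)=\sqrt{1+4\lambda}-1$. This gives the jump density of [12, Section 5.2], but with prefactor $p_c\mathbb E[X^\star-1]$ where the arXiv version has $p_c\mathbb E[X^\star]$, with $X^\star$ the size-biased offspring. The difference is the child that continues the backbone, which is not subtracted there. For pure power laws with $\alpha<1$, $\Theta_k$ is asymptotically a constant multiple of the normalisation $W_k^{\alpha/(1-\alpha)}$ of [12].

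**Open problems.** We do not treat slowly varying tails, that is, $\alpha=0$. For $\alpha=1$ we do not identify the joint law of $\mathsf M$ and $\mathsf Z$.

**Organisation of the paper.** Section 2 proves Theorem 1.5, and Section 3 estimates the chain $(\Theta_k)$. Sections 4 and 5 prove Theorems 1.6 and 1.7. Section 6 proves Theorem 1.3 and Corollary 1.4.

## 2 Construction of the IPC

### 2.1 The backbone

For $p>p_c$, $\theta(p)$ is the unique positive solution of $\theta=g(p\theta)$. Since $g$ is strictly concave, $x\mapsto w=q/x$ is an increasing homeomorphism from $(0,1)$ onto $(p_c,1)$, with inverse $\theta$.

*Proof of Theorem 1.5.* Let $\mathcal T_u$ be the weighted subtree rooted at $u$, and let $\omega_u$ be the weight of the edge from $u$ to its parent. Let $\beta(u)$ be the infimum, over rays from $u$ in $\mathcal T_u$, of the supremum of their weights. Put $\hat\beta(u)=\omega_u\vee\beta(u)$. Then $\mathbb P(\beta\le w)=x$ and $\mathbb P(\hat\beta\le w)=q$. Moreover, $\beta(u)$ is the minimum of $\hat\beta$ over the children of $u$.

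For now, *define* $v_{k+1}$ as the almost surely unique minimising child of $v_k$, and $W_k=\beta(v_k)$. Define $\mathcal F_k$ as the set of vertices reached from $v_k$ through its other children along weights below $W_k$.

**Part 1 – The law.** The variable $\Theta_0$ is uniform. Sum over the number of children of the root and over the index of $v_1$. This shows that $(\omega_{v_1},\mathcal T_{v_1})$ has density $f'(1-q)$ with respect to the law of an independent pair (weight, weighted tree), where $q$ corresponds to $w=\omega\vee\beta$.

Given this pair, the root has $n$ children with probability proportional to $n\mathbb P(X=n)(1-q)^{n-1}$. The other $n-1$ children are independent and conditioned on $\hat\beta>w$. Each has weight below $w$ with probability $w\eta/(1-q)$, and it then carries a $w$-cluster conditioned to be finite. Such a cluster is a BP tree with generating function $f_x$. Hence $\mathcal F_0$ is a $\Theta_0$-forest.

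On $\{\omega<\beta\}$ we have $\Theta_1=\Theta_0$, and their common value has density $wf'(1-q)=1-\delta(x)$. On $\{\omega>\beta\}$ the density depends only on $\omega=W_0$, so $\Theta_1$ is uniform on $(0,\Theta_0)$. In both cases the density depends on $\mathcal T_{v_1}$ only through $\beta$. So, given $(\Theta_0,\Theta_1,\mathcal F_0)$, the tree $\mathcal T_{v_1}$ is a weighted BP tree conditioned on $\theta(\beta)=\Theta_1$, and we can iterate.

For $u$ at height $m$, the event $\{v_m=u\}$ depends on $\mathcal T_u$ only through $\beta(u)$. This gives the assertion about $\mathcal G_m$.

**Part 2 – Identification with the IPC.** Since $\delta>0$, there is a first $n$ with $W_n<W_0$, and then $\omega_{v_n}=W_0$. The cluster of the root along weights below $W_0$ is finite. It consists of $v_0,\ldots,v_{n-1}$ and $\mathcal F_0,\ldots,\mathcal F_{n-1}$. The invasion exhausts this cluster and then adds $v_n$. As $\beta(v_n)<W_0$, it stays in $\mathcal T_{v_n}$ from then on. Induction over the ponds completes the proof. ∎

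### 2.2 The jump probability and the attached forests

Write $\hat\delta(q)=\delta(g(q))$. If $X^{(q)}\sim\mathrm{Bin}(X,q)$, then
$$
\mathbb P(X^{(q)}=1)=qg'(q)=x(1-\delta(x)),\quad \mathbb P(X^{(q)}\ge2)=x\delta(x),\quad 2\mathbb P(X^{(q)}=2)=q^2|g''(q)|.\tag{2.1}
$$
In particular, $\delta$ is positive and continuous on $(0,1]$.

**Lemma 2.1 (Regular variation).** *If $\alpha<1$, then $g$ and $g'$ are regularly varying at $0$ with indices $\alpha$ and $\alpha-1$, and $\delta(0+)=1-\alpha$. If $\alpha\in[1,2]$, then*
$$
\hat\delta(q)\sim\frac{\Gamma(3-\alpha)}{\alpha}\,\frac{qV(1/q)}{\mathbb E[X\wedge q^{-1}]}\longrightarrow0\qquad(q\to0),\tag{2.2}
$$
*and $\hat\delta$ and $\delta$ are regularly varying at $0$ with index $\rho$.*

*Proof.* We use Karamata's integral and Tauberian theorems and the monotone density theorem [8, Sections 1.5–1.7]. We have $g(q)/q=\sum_{n\ge0}(1-q)^n\mathbb P(X>n)$. For $\alpha<1$ this gives $g(q)\sim\Gamma(1-\alpha)\mathbb P(X>1/q)$. As $g'$ is monotone, $qg'(q)/g(q)\to\alpha$.

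For $\alpha\ge1$ it gives $g(q)/q\sim\mathbb E[X\wedge q^{-1}]$, which is slowly varying. The function $V$ is regularly varying with index $2-\alpha$, and $V(y)\sim\frac{\alpha}{2-\alpha}y^2\mathbb P(X>y)$ when $\alpha<2$. Therefore $|g''(q)|\sim\Gamma(3-\alpha)V(1/q)$, and
$$
g(q)-qg'(q)=\int_0^qr|g''(r)|\,dr\sim q^2|g''(q)|/\alpha.
$$
This is the equivalence in (2.2). Since $g$ has index $1$, we get $qg'/g\to1$, and $\delta$ has the same index as $\hat\delta$. ∎

For $\alpha\ge1$ and $\varepsilon>0$, Potter's bounds [8, Theorem 1.5.6] now give
$$
C_\varepsilon^{-1}z^{\rho+\varepsilon}\le\delta(zx)/\delta(x)\le C_\varepsilon z^{\rho-\varepsilon},\qquad x,z\in(0,1],\tag{2.3}
$$
and the same holds for $\hat\delta$.

Let $\iota(x)=h_x'(1)$. An $x$-forest has on average $\iota(x)(1-\delta(x))^{n-1}$ vertices at distance $n\ge1$ from its backbone vertex.

**Lemma 2.2 (Volume and width of forests).** *We have $\iota(x)\le C\delta(x)/x$. Let $A$ be a set of indices determined by the sequence $\Theta=(\Theta_k)$. Let $N_n$ count the vertices at height $n$ in $\bigcup_{j\in A}\mathcal F_j$. Then*
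$$
\mathbb E\Big[\sum_{j\in A}(1+|\mathcal F_j|)\,\Big|\,\Theta\Big]\le C\sum_{j\in A}\frac1{\Theta_j},\qquad
\mathbb P\big(\sup_nN_n>\lambda\mid\Theta\big)\le\frac C\lambda\sum_{j\in A}\frac{\delta(\Theta_j)}{\Theta_j}.
$$

*Proof.* By (2.1),
$$
\iota(x)=w\eta\,\frac{f''(1-q)}{f'(1-q)}\le\frac{2\delta(x)}{x(1-\delta(x))}.
$$
This suffices for $x\le1/2$, where $\delta$ is bounded away from $1$. For $x>1/2$, use $w\eta\le1-q$ and the fact that $sf''(s)/f'(s)$ is non-decreasing. These show that $\iota$ is bounded there.

The volume bound follows because an $x$-forest has mean size $\iota(x)/\delta(x)$. Given $\Theta$, the sequence $N_n+\sum_{j\in A,\,j\ge n}\iota(\Theta_j)$ is a non-negative supermartingale. The maximal inequality gives the width bound. ∎

## 3 The future maximum weights

### 3.1 Bounds in all regimes

**Lemma 3.1 (Speed of decay).**

(a) *For $0<\varepsilon\le x$, we have $\mathbb E_x[\Theta_n;\Theta_n\ge\varepsilon]\le x\exp\{-\frac n2\min_{[\varepsilon,x]}\delta\}$. In particular, $\Theta_n\to0$ in probability, uniformly in the starting level.*

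(b) *$\mathbb E[\Theta_m^{-1/2}]+\mathbb E[M_m^{1/2}]\le C_KK^m$ holds for $K=3$, and for every $K>1$ if $\alpha\ge1$.*

(c) *If $\alpha\le1$, then $k^a\Theta_k\to0$ almost surely, for every $a>0$.*

*Proof.* Part (a) follows from $\mathbb E[\Theta_{n+1}\mid\Theta_n]=\Theta_n(1-\delta(\Theta_n)/2)$.

For (b), note that $\mathbb E[\Theta_0^{-1/2}]=2$ and
$$
\mathbb E[\Theta_{m+1}^{-1/2}\mid\Theta_m]=(1+\delta(\Theta_m))\Theta_m^{-1/2}.
$$
The right-hand side is at most $2\Theta_m^{-1/2}$. If $\delta(0+)=0$, it is also at most $(1+\varepsilon)\Theta_m^{-1/2}+C_\varepsilon$. Lemma 2.2 gives $\mathbb E[M_m\mid\Theta]\le C(m+1)/\Theta_m$, and Jensen's inequality finishes (b).

For (c), Lemma 2.1 gives $\delta\ge ck^{-1/2}$ on $[k^{-a},1]$. By (a), $\mathbb P(\Theta_k\ge k^{-a})\le k^ae^{-c\sqrt k}$. This is summable for every $a$. ∎

### 3.2 The last ponds before $v_k$ for $\alpha=1$

For $\alpha=1$ the function $\delta$ may oscillate, and we have no deterministic estimate of $\Delta_k$. We therefore restart the chain at a stopping time shortly before $k$. Fix $k$ and put
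$$
r_j=(k-j)\delta(\Theta_j),\qquad \sigma_R=\min\{j\ge0:r_j\le R\}\le k.
$$
Thus $r_j$ is the remaining time, measured in mean pond lengths.

**Lemma 3.2 (Occupation bound).** *For all $x$, $k$ and $R>0$,*
$$
\sum_{j=0}^k\mathbb E_x[\delta(\Theta_j);r_j\le R]\le(R+1)^2.
$$
*Consequently, for $a>2$ and $R\ge1$,*
$$
\sum_{j=0}^k\mathbb E_x[\delta(\Theta_j)r_j^{-a};r_j>R]\le C_aR^{2-a}.\tag{3.1}
$$

*Proof.* Condition on the chain up to $\sigma=\sigma_R$. Put $D=k-\sigma$ and $\delta_0=\delta(\Theta_\sigma)$, so that $D\delta_0\le R$. Let $\sigma+L$ be the next jump time and $\Theta'_n=\Theta_{\sigma+L+n}$. Then $L$ is independent of $\Theta'$ and takes each value with probability at most $\delta_0$.

The indices $j<\sigma+L$ contribute at most $(D+1)\delta_0\le R+1$. The index $j=\sigma+L+n$ contributes only if $n<D$ and $0\le D-L-n\le R/\delta(\Theta'_n)$. Averaging over $L$, its contribution is at most
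$$
\delta(\Theta'_n)\,\delta_0\big(1+R/\delta(\Theta'_n)\big)\le\delta_0(1+R).
$$
Summing over $n<D$ gives at most $R(1+R)$. This proves the first bound. For (3.1), apply it on each range $2^iR<r_j\le2^{i+1}R$. ∎

**Lemma 3.3 (Restarting before $k$).** *Let $\alpha=1$, $R\ge4$, $\sigma=\sigma_R$ and $k\delta(x)>R$. Then*
$$
\mathbb E_x\sum_{j<\sigma}\frac{\Theta_k}{\Theta_j}\big(\delta(\Theta_k)+\delta(\Theta_j)\big)\le\frac CR,\qquad \mathbb P_x(r_\sigma<\sqrt R)\le\frac CR.
$$
*For fixed $R$, $\Theta_\sigma\to0$ in probability as $k\to\infty$, uniformly in $x$.*

*Proof.* Suppose that $r=n\delta(y)\ge1$. By (2.3), $\delta\ge cr^{-1/2}\delta(y)$ on $[r^{-6}y,y]$. Lemma 3.1(a) then gives
$$
\mathbb E_y[\Theta_n/y]\le r^{-6}+e^{-c\sqrt r}\le Cr^{-6}.
$$
Also $\delta(\Theta_n)\le C\delta(y)(\Theta_n/y)^{-1/2}$, by (2.3). Jensen's inequality yields
$$
\mathbb E_y\big[(\Theta_n/y)(\delta(\Theta_n)+\delta(y))\big]\le C\delta(y)r^{-3}.
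$$
The first claim follows from the Markov property at time $j$ and (3.1) with $a=3$.

If $r_j>R$, then $r_{j+1}\ge\frac12r_j\,\delta(\Theta_{j+1})/\delta(\Theta_j)$. So $r_{j+1}<\sqrt R$ requires $\delta(\Theta_{j+1})/\delta(\Theta_j)<2\sqrt R/r_j<1$. By (2.3), the chain must then jump by a factor of at most $C(\sqrt R/r_j)^6$. This has conditional probability at most $C\delta(\Theta_j)R^3r_j^{-6}$. The second claim follows from (3.1) with $a=6$.

Finally, either $\Theta_\sigma\le\Theta_{\lfloor k/2\rfloor}$ or $\delta(\Theta_\sigma)\le2R/k$. The last claim follows from Lemma 3.1(a) and the positivity of $\delta$. ∎

## 4 Scaling limit of a pond

We use two published limit theorems. Let $p_n,\gamma_n\to\infty$ be integers, and let $f_n,h_n$ be generating functions.

**(L)** [14, Theorem 2.1]. Suppose that
$$
p_n\gamma_n\big[f_n(1-\lambda/p_n)-(1-\lambda/p_n)\big]\quad\text{and}\quad\gamma_n\big[1-h_n(1-\lambda/p_n)\big]
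$$
are uniformly Lipschitz on bounded intervals and converge to $\psi$ and $\varphi$. Take the BP with offspring $f_n$ and immigration $h_n$, and divide space by $p_n$ and time by $\gamma_n$. If its initial value converges, then it converges in $J_1$ to the continuous-state branching process with immigration with mechanisms $(\psi,\varphi)$. The case $h_n\equiv1$, $\varphi\equiv0$ is included.

**(DL)** [10, Theorem 2.3.1 and Proposition 2.5.2]. Suppose that the $f_n$ are subcritical and that $\int^\infty d\lambda/\psi(\lambda)<\infty$. Suppose that the BP started from $p_n$ individuals, rescaled as above, converges to the continuous-state branching process with mechanism $\psi$. Suppose also that, for each $\varepsilon>0$, its probability of extinction by generation $\lfloor\varepsilon\gamma_n\rfloor$ has positive lower limit. Condition one tree to reach generation $\lfloor\varepsilon\gamma_n\rfloor$. Then its depth-first height function, with time divided by $p_n\gamma_n$ and height by $\gamma_n$, converges to $H$ under $\mathbf N(\cdot\mid\sup H\ge\varepsilon)$.

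We apply both along sequences $x\to0$, with $p=\lfloor1/x\rfloor$ and $\gamma=\lfloor1/\delta(x)\rfloor$. The rounding does not affect the limits.

*Proof of Theorem 1.6.* There are five parts.

**Part 1 – Generating functions.** Put $y=1+\eta\lambda$ and $J(y)=\int_1^y\hat\delta(qz)\,dz/z$. By (1.2), $g(qy)=g(q)\,ye^{-J(y)}$. For $s=1-x\lambda$ we have $1-w+w\eta s=1-qy$. Therefore
$$
\psi_x(\lambda):=\frac{f_x(1-x\lambda)-(1-x\lambda)}{x\delta}=\frac{y(1-e^{-J(y)})}{\eta\delta},\tag{4.1}
$$
$$
\varphi_x(\lambda):=\frac{1-h_x(1-x\lambda)}{\delta}=\frac1\delta\Big(1-\frac{1-\hat\delta(qy)}{1-\hat\delta(q)}e^{-J(y)}\Big).
$$
By Lemma 2.1, $\delta\to0$, and $\hat\delta(qz)/\delta\to z^\rho$ locally uniformly. Hence $\psi_x\to\psi$ and $\varphi_x\to\varphi$ locally uniformly. Moreover, $\psi_x'=1+(1-\delta)\varphi_x$ and $0\le\varphi_x'\le x\iota(x)/\delta\le C$. So (L) applies.

**Part 2 – Generation sizes and cut volumes.** Clearly $\delta L\to E$. We may therefore take $L$ deterministic, with $\delta L\to l$. The backbone vertices make a vanishing contribution to both rescaled processes.

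Up to generation $L$, the other vertices form a BP with immigration. By (L) it converges, and its limit is almost surely continuous at $l$. After generation $L$ there is no immigration. The Markov property and a second use of (L) give $(xZ_{t/\delta})_t\to Y^l$.

Let $\mathbf t$ be an $f_x$-tree, and define $u_x$ by $\mathbb E[e^{-\lambda x\delta|\mathbf t|}]=1-xu_x$. The branching property gives $1-xu_x=e^{-\lambda x\delta}f_x(1-xu_x)$, that is,
$$
\psi_x(u_x)=(1-xu_x)\frac{e^{\lambda x\delta}-1}{x\delta}.
$$
The right-hand side is bounded and $\psi_x$ is increasing. So $u_x$ is bounded, and then $u_x\to\psi^{-1}(\lambda)$. An $x$-forest $\mathcal F$ satisfies $\mathbb E[e^{-\lambda x\delta|\mathcal F|}]=1-\delta\varphi_x(u_x)$. Hence the rescaled total size of $\lfloor t/\delta\rfloor$ independent forests converges to $S(t)$. For random walks this implies convergence in $J_1$ [13, Theorem 16.14]. The first assertion is proved.

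From now on, $\alpha>1$.

**Part 3 – Heights.** Let $\pi_n$ be the probability that $\mathbf t$ reaches generation $n$, and put $y_n=1+\eta\pi_n/x$. By (4.1), $y_{n+1}=y_ne^{-J(y_n)}$. For $2\le y\le1/q$, (2.3) gives $J(y)\ge c\delta y^{\rho/2}$. Thus $y_{n+1}^{-\rho/2}\ge y_n^{-\rho/2}+c\delta$ while $y_n\ge2$. It follows that $y_n\le\max\{2,(c\delta n)^{-2/\rho}\}$. Together with $\pi_{n+1}\le(1-\delta)\pi_n$, which alone suffices for $x\ge1/2$, this gives
$$
\pi_n\le C_\varepsilon\,x\,e^{-\delta n}\qquad(n\ge\varepsilon/\delta,\ x\in(0,1)).\tag{4.2}
$$
A pond has on average $\iota(x)/\delta\le C/x$ attached trees. A union bound therefore shows that
$$
\mathbb E[\text{height of a pond at level }x]\le C/\delta(x).\tag{4.3}
$$

By (L) and (4.2), the hypotheses of (DL) hold. The limiting branching process started from $1$ is extinct at time $\varepsilon$ with probability $\exp\{-\mathbf N(\sup H\ge\varepsilon)\}$. The Portmanteau theorem then gives
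$$
\liminf_{x\to0}x^{-1}\pi_{\lfloor\varepsilon\gamma\rfloor}\ge\mathbf N(\sup H\ge\varepsilon).\tag{4.4}
$$

**Part 4 – The pond as a size-biased tree.** Since $\mathbb E|\mathbf t|=1/\delta$, we get a probability law on marked trees by giving $(\tau,v)$, with $v\in\tau$, the weight $\delta\,\mathbb P(\mathbf t=\tau)$. By the spinal decomposition [15], it has the following description. The path to $v$ has a geometric number of vertices, with mean $1/\delta$. The strict ancestors of $v$ carry independent $x$-forests, because $h_x=f_x'/f_x'(1)$. The vertex $v$ is the root of an $f_x$-tree.

This marked tree differs from the pond only in what is attached to $v$. In either case that part has rescaled mass $O(\delta)+O(x)$ in expectation. By (4.2), its rescaled height tends to zero in probability. So it suffices to treat the size-biased tree.

Let $e_x$ be its rescaled height function, extended by zero. Let $\zeta_x$ be its rescaled size. Let $U_x$ be uniform on the time interval that codes $v$, so that $U_x$ is uniform on $[0,\zeta_x]$ given the tree. Let $e$ be the rescaled height function of $\mathbf t$. For bounded continuous $F\ge0$,
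$$
\mathbb E[F(e_x,U_x)]\ge\frac1x\,\mathbb E\Big[\int_0^\infty F(e,u)\mathbf 1_{\{e(u)>0\}}\,du;\ \mathbf t\text{ reaches generation }\lfloor\varepsilon\gamma\rfloor\Big].
$$
Apply (DL), (4.4) and Fatou's lemma, and then let $\varepsilon\downarrow0$. Since $H>0$ on $(0,\zeta)$, we get $\liminf\mathbb E[F(e_x,U_x)]\ge\mathbb E[F(H,U)]$. The same bound for $\|F\|_\infty-F$ shows that $(e_x,U_x)\to(H,U)$.

By Part 2, $\zeta_x\to S(E)$, and
$$
\mathbb E[e^{-\lambda S(E)}]=\frac1{\psi'(\psi^{-1}(\lambda))}=\mathbf N(\zeta e^{-\lambda\zeta}).
$$
In any subsequential limit $(H,U,\zeta')$ of $(e_x,U_x,\zeta_x)$, the variable $\zeta'$ thus has the same law as the duration $\zeta$ of $H$. Also $\zeta'\ge\zeta$, because $H$ vanishes after $\zeta'$. Hence $\zeta'=\zeta$. By Skorokhod's representation we may assume that $e_x\to H$ uniformly and that $(U_x,\zeta_x)\to(U,\zeta)$.

List the vertices $u_i$ in depth-first order. The distance between $u_i$ and $u_j$ differs by at most $2$ from $|u_i|+|u_j|-2\min_{i\le n\le j}|u_n|$, where $|u|$ denotes height. Match time $t\zeta_x$ with time $t\zeta$, for $t\in[0,1]$. This gives a correspondence with vanishing distortion that couples the normalised measures. The GHP convergence with root and mark follows.

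**Part 5 – Joint convergence.** The tuple formed by the pond and its processes is tight, since each coordinate converges. With $o$ the root and $v$ the mark, consider the two functions
$$
d(o,\cdot)\qquad\text{and}\qquad\tfrac12\big(d(o,\cdot)+d(o,v)-d(v,\cdot)\big).
$$
The images of the mass measure under them converge weakly under marked GHP convergence. The first image is the height profile, and the distribution function of the second is the cut volume. In any subsequential limit the processes therefore equal $Z^{\mathcal P}$ and $M^{\mathcal P}$, and $E=d(o,v)$. ∎

Passing to the limit in Lemma 2.2 and (4.3) gives
$$
\mathbb P\Big(S(l)+\sup Y^l+\int Y^l>\lambda\Big)\le\frac{Cl}\lambda,\qquad \mathbb E[\text{height of }\mathcal P]<\infty\quad(\alpha>1),\tag{4.5}
$$
for any coupling of $S$ and $Y^l$. In Definition 1.2(a) and (b), $\xi_i$ grows exponentially as $i\to-\infty$, and $s_i\to\infty$ as $i\to\infty$. By the Borel–Cantelli lemma, the series (1.3) converge uniformly on each half-line $(-\infty,t]$, and $\mathsf B$ is finite. Likewise, the closed balls of $\mathcal I_\alpha$ are compact and have finite mass.

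## 5 Two invasions on the same tree

*Proof of Theorem 1.7.* Let $\mathcal I'$ be the IPC on $\mathcal T$ for an independent family of weights $\omega'$. Let $A_m$ be the event that $\mathcal I$ and $\mathcal I'$ share a vertex at height $m$.

**Part 1 – Decoupling.** Let $\mathcal U$ be the set of vertices of $\mathcal I$ at height $m$. The invasion does not inspect the subtree of a vertex that it never invades. So, given $\mathcal G_m$ and the weighted cluster $\mathcal I$, the subtrees rooted at the other vertices of height $m$ are independent BP trees.

Replace the subtrees rooted in $\mathcal U$ by fresh independent BP trees with fresh weights. Let $\mathcal I''$ be the IPC of the new tree, using $\omega'$ on the unchanged edges. Then $\mathcal I$ and $\mathcal I''$ are independent and identically distributed given $\mathcal G_m$. Outside $A_m$, the invasion with weights $\omega'$ never enters $\mathcal U$, so $\mathcal I''=\mathcal I'$. Consequently,
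$$
\mathbb E\Big[\big(\mathbb E^{\mathcal T}[F]-\mathbb E[F\mid\mathcal G_m]\big)^2\Big]=\mathbb E[F(\mathcal I)F(\mathcal I')]-\mathbb E[F(\mathcal I)F(\mathcal I'')]\le\mathbb P(A_m).
$$

**Part 2 – Heavy edges lie near the root.** Fix $p\in(p_c,1)$. Put $x_0=\theta(p)$ and $\delta_0=\min_{[x_0,1]}\delta$. Let $G$ be the largest height of a vertex $u\in\mathcal I$ with $\omega_u>p$, or $0$ if there is none. Such a vertex equals $v_{j+1}$ or belongs to $\mathcal F_j$, for some $j$ with $\Theta_j>x_0$. A first-moment bound and Lemma 3.1(a) give
$$
\mathbb P(G>n)\le\mathbb P(\Theta_n>x_0)+C\sum_{j<n}\mathbb P(\Theta_j>x_0)(1-\delta_0)^{n-j}\le Ce^{-cn}.
$$

**Part 3 – The intersection.** Choose $p\in(p_c,1)$ and $K$ as in Lemma 3.1(b) such that $Kp^{1/4}<1$. For $\alpha\ge1$, this is done by taking $K$ close to $1$. For $\alpha<1$ we have $p_c=0$, so we take $K=3$ and $p$ small.

Let $G'$ be the analogue of $G$ for $\mathcal I'$. On $A_m\cap\{G'\le m/2\}$, there is a vertex of $\mathcal U$ whose last $\lceil m/2\rceil$ ancestral edges all have $\omega'\le p$. The weights $\omega'$ are independent of $\mathcal I$, and $|\mathcal U|=Z_m\le M_m$. Hence
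$$
\mathbb P(A_m)\le\mathbb P(G>m/2)+\mathbb E\big[1\wedge M_mp^{m/2}\big]\le Ce^{-cm}+p^{m/4}\,\mathbb E[M_m^{1/2}]\le Ce^{-cm}.\qquad∎
$$

## 6 Combining the ingredients

Let $\Lambda_k$ denote the left-hand side of any one of the convergences in Theorem 1.3, and let $\Lambda$ be its claimed limit.

Call a modification *negligible* if it is composed of the following operations:

- shifting time by $o(1)$;
- rescaling by factors $1+o(1)$;
- adding functions of supremum norm $o(1)$;
- attaching at the root a tree of diameter and mass $o(1)$, and moving the root into it.

Such modifications preserve limits in our topologies. They therefore preserve convergence in distribution when the $o(1)$ terms tend to zero in probability.

### 6.1 Annealed limits

**Proposition 6.1 (Limits from a varying starting level).** *Under $\mathbb P_x$, $\Lambda_k\to\Lambda$ in distribution whenever $k$ and $x$ vary so that $k\delta(x)\to\infty$.*

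Taking $x$ fixed and integrating over it gives the annealed part of Theorem 1.3.

*Proof for $\alpha\in(1,2]$.* The assumption implies $a_kx\to\infty$. The levels multiplied by $a_k$ consist of $a_kx$ and a Poisson process with intensity $d\xi/\xi$ on $(0,a_kx)$. We realise the latter using the points $\xi_i$. Fix $A>1$.

**Part 1 – Ponds with level at most $A/a_k$.** Given $(\xi_i)$, these ponds are independent, and $k\delta(\xi_i/a_k)\to\xi_i^\rho$. By Theorem 1.6, pond $i$ converges to $\mathcal P_i$ with distances, masses and generation sizes multiplied by $\xi_i^{-\rho}$, $\xi_i^{-\alpha}$ and $\xi_i^{-1}$.

Since $s_i\to\infty$, a bounded range of heights meets only a tight number of these ponds. Gluing finitely many marked trees is continuous in the GHP topology. Given the levels and lengths, the limiting processes of different ponds are independent and have no fixed jump times. They thus have no common jumps, and addition is $J_1$-continuous at them.

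So the chain of these ponds converges, with its three processes, to the object built from the points $\xi_i\le A$. By the remarks after (4.5), that object converges to $\Lambda$ as $A\to\infty$.

**Part 2 – Ponds with level above $\varepsilon=A/a_k$.** We integrate the bounds of Lemma 2.2 and (4.3) against $dy/y$. By (2.3),
$$
\int_\varepsilon^1\frac{dy}{y^2\delta(y)}\le\frac C{\varepsilon\delta(\varepsilon)},\qquad \int_\varepsilon^1\frac{dy}{y\delta(y)}\le\frac C{\delta(\varepsilon)},\qquad\int_\varepsilon^1\frac{dy}{y^2}\le\frac1\varepsilon.
$$
These control, in turn, the expectations of the total volume, of the sum of the heights, and of the sum $\sum_j\delta(\Theta_j)/\Theta_j$ that bounds the width. The initial pond, at level $x>\varepsilon$, obeys the same bounds. After division by $ka_k$, $k$ and $a_k$, their upper limits are at most $CA^{-\alpha}$, $CA^{-\rho}$ and $CA^{-1}$.

Let $A\to\infty$ slowly enough with $k$. The chain of Part 1 then converges to $\Lambda$, and restoring the other ponds is a negligible modification. ∎

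*Proof for $\alpha=1$.* Fix $R\ge4$ and let $\sigma=\sigma_R$.

**Part 1 – Before $v_\sigma$.** By Lemmas 2.2 and 3.3, $\mathbb E_x[\Theta_k\Delta_kM_{\sigma-1}]\le C/R$. By the same lemmas, $\Theta_k$ times the width of $\bigcup_{j<\sigma}\mathcal F_j$ exceeds $\lambda$ with probability at most $C/(\lambda R)$. Discard the $(\sigma-1)$-cut IPC. This changes $\Lambda_k$ by at most $R^{-1/2}+\Theta_k$ in supremum norm, except with probability $CR^{-1/2}$.

**Part 2 – From $v_\sigma$ onwards.** Condition on the chain up to $\sigma$, and write $y=\Theta_\sigma$. The subtree at $v_\sigma$ has law $\mathbb P_y$, and $k=\sigma+r_\sigma/\delta(y)$. By Lemma 3.3, $y\to0$ in probability, and $r_\sigma\in[\sqrt R,R]$ except with probability $C/R$. Consider any sequence of conditionings along which $y\to0$ and $r_\sigma\to r\in[\sqrt R,R]$.

The successive levels are $y,\ yU_1,\ yU_1U_2,\ldots$, with $U_i$ independent and uniform. Since $\delta$ is slowly varying, its value at each of them is asymptotic to $\delta(y)$. In time units $1/\delta(y)$, the later ponds therefore start at times that converge to a unit-rate Poisson process. Almost surely $r$ is not one of its points. So the index of the pond containing $v_k$ converges, as does $\Theta_k/y$, and $\Delta_k/\delta(y)\to1$.

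Apply Theorem 1.6 and add the ponds as in the previous proof. The contribution of the subtree at $v_\sigma$ to $\Lambda_k$ converges to a limit $\Lambda^{(r)}$. This limit is given by Definition 1.2(b), with two changes. Ponds that end before $-r$ are removed. The pond whose interval contains $-r$ is replaced by one that has the same level and end point but starts at $-r$.

By (4.5) and the exponential growth of $\xi_i$ as $i\to-\infty$, we have $\Lambda^{(r)}\to\Lambda$ as $r\to\infty$.

**Part 3 – Conclusion.** Use a metric for $J_1$ that is dominated by the supremum norm. For bounded Lipschitz $F$, Parts 1 and 2 give
$$
\limsup\big|\mathbb E_xF(\Lambda_k)-\mathbb EF(\Lambda)\big|\le C_FR^{-1/2}+\sup_{r\ge\sqrt R}\big|\mathbb EF(\Lambda^{(r)})-\mathbb EF(\Lambda)\big|.
$$
Now let $R\to\infty$. ∎

*Proof for $\alpha\in(0,1)$.* Here $\delta_*=\inf\delta>0$. Take a level $z\to0$, and put $q=g^{-1}(z)$ and $y=1+(1-z)\lambda$. By Lemma 2.1, locally uniformly in $\lambda$,
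$$
h_z(1-z\lambda)=\frac{g'(qy)}{g'(q)}\to(1+\lambda)^{\alpha-1},\qquad
\frac{1-f_z(1-z\lambda)}z=\frac{g(qy)/g(q)-1}{1-z}\to(1+\lambda)^\alpha-1.
$$
Let $N_1,N_2,\ldots$ be the generation sizes of a $z$-forest. By induction on $n$, $(zN_n)_n$ converges to $(Y^0_n)_n$ in finite-dimensional distributions. Lemma 2.2 gives $\mathbb E[zN_n]\le C(1-\delta_*)^{n-1}$, so the convergence holds in $\ell^1$.

Fix $n$. By Lemma 3.1(a), $\Theta_{k-n}\to0$ in probability, uniformly in $x$. As $\delta(0+)=1-\alpha$, the ratios $(\Theta_{k+j}/\Theta_k)_{|j|\le n}$ converge to $(\vartheta_j)_{|j|\le n}$. Jointly with them, the rescaled forests $\mathcal F_{k+j}$ converge to the independent chains $Y^j$.

The earlier forests satisfy
$$
\mathbb E_x[\Theta_kM_{k-n}]\le C\sum_{j\le k-n}\mathbb E_x[\Theta_k/\Theta_j]\le C\sum_{i\ge n}(1-\delta_*/2)^i.
$$
By Fatou's lemma, the same bound holds for the tails of the series in Definition 1.2(c). Let $n\to\infty$. ∎

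### 6.2 Quenched limits

*Proof of Theorem 1.3 under $\mathbb P^{\mathcal T}$.* Put $m_k=\lceil(2/c)\log k\rceil$, with $c$ from Theorem 1.7. Let $\tilde\Lambda_k$ be the observable $\Lambda_{k-m_k}$, computed for the subtree of the IPC rooted at $v_{m_k}$.

**Part 1 – Convergence of $\tilde\Lambda_k$.** Let $F$ be continuous with values in $[0,1]$. The bounds of Theorem 1.7 are summable along $(m_k)$. Hence, almost surely,
$$
\mathbb E^{\mathcal T}[F(\tilde\Lambda_k)]-\mathbb E[F(\tilde\Lambda_k)\mid\mathcal G_{m_k}]\to0.
$$
By Theorem 1.5, the second term equals $\mathbb E[\Phi_k\mid\mathcal G_{m_k}]$, where $\Phi_k=\mathbb E_{\Theta_{m_k}}[F(\Lambda_{k-m_k})]$.

We claim that $(k-m_k)\delta(\Theta_{m_k})\to\infty$ almost surely. This is clear for $\alpha<1$. For $\alpha\ge1$, Lemma 3.1(b) and the Borel–Cantelli lemma give $\Theta_{m_k}\ge k^{-o(1)}$, while $\delta(x)\ge cx^2$ by (2.3).

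Proposition 6.1 now gives $\Phi_k\to\mathbb E[F(\Lambda)]$ almost surely. Dominated convergence for conditional expectations along increasing $\sigma$-fields (Hunt's lemma) gives the same limit for $\mathbb E[\Phi_k\mid\mathcal G_{m_k}]$. Let $F$ run through a countable convergence-determining family. We conclude that $\tilde\Lambda_k\to\Lambda$ under $\mathbb P^{\mathcal T}$, for almost every $\mathcal T$.

**Part 2 – Restoring the initial piece.** We have discarded at most $M_{m_k}$ vertices. By Lemma 3.1(b), almost surely $M_{m_k}\le k^C$ for large $k$, and $M_{m_k}=k^{o(1)}$ if $\alpha\ge1$.

If $\alpha>1$, then $a_k$ is regularly varying with index $1/\rho$. So $M_{m_k}=o(k\wedge a_k)$, and the normalisations for $k$ and $k-m_k$ are asymptotically equal.

If $\alpha\le1$, then $\Lambda_k$ and $\tilde\Lambda_k$ have the same centring and normalisation. Moreover, $\Theta_kM_{m_k}\to0$ by Lemma 3.1(c).

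In both cases $\Lambda_k$ is a negligible modification of $\tilde\Lambda_k$, with errors that vanish $\mathbb P$-almost surely. They then vanish $\mathbb P^{\mathcal T}$-almost surely for almost every $\mathcal T$, which proves the theorem. ∎

### 6.3 Growth rates

*Proof of Corollary 1.4.* (a) The convergence is part of Theorem 1.3. The limit $\mathsf B$ is continuous and finite. It is positive for $t>0$, because every ball around the root of $\mathcal I_\alpha$ contains whole ponds. Scale invariance of $(\xi_i)$ gives $\mathsf B(t)\overset d=t^{\alpha/\rho}\mathsf B(1)$. If $\mathsf B(1)$ were constant, $\mathsf Z$ would therefore be deterministic. But given $(\xi_i,L_i)$, $\mathsf Z(1)$ is a sum of independent non-constant variables.

For $\alpha\le1$, the variables $\mathsf M(0)$ and $\mathsf B(0)$ are almost surely positive and finite. Also $\log\Delta_k=o(\log\Theta_k)$. By Theorem 1.3, $\log M_k$ and $\log B_k$ are thus asymptotic to $\log(1/\Theta_k)$ in probability. It remains to find the almost sure growth of $\log(1/\Theta_k)$.

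(b) The increments of $\log(1/\Theta_k)$ have conditional mean $\delta(\Theta_k)\to1-\alpha$ and bounded variance. The martingale strong law gives $\log(1/\Theta_k)\sim(1-\alpha)k$. In particular, $B_{\lceil kt\rceil}/B_{\lceil2kt\rceil}\to0$ in probability. Tightness of $x_kB_{\lceil2kt\rceil}$ then forces $x_kB_{\lceil kt\rceil}\to0$.

(c) By (2.2), as $u\to\infty$,
$$
\frac1{\delta(e^{-u})}\sim\frac u{1-b}\ \ (b<1),\qquad \frac1{\delta(e^{-u})}\sim u\log u\ \ (b=1),\qquad \frac1{\delta(e^{-u})}\sim\frac\mu cu^b\ \ (b>1).
$$
The level $x_i$ of the $i$-th pond satisfies $\log(1/x_i)\sim i$ almost surely. Given the levels, the pond lengths are independent and geometric. By Kolmogorov's strong law, the first $n$ ponds have total length asymptotic to $\sum_{i\le n}1/\delta(x_i)$. In the three cases this is asymptotic to
$$
\frac{n^2}{2(1-b)},\qquad\frac{n^2\log n}2,\qquad\frac{\mu n^{b+1}}{c(b+1)}.
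$$
Inverting gives the index of the pond that contains $v_k$, and $\log(1/\Theta_k)$ is asymptotic to that index. ∎

## References

[1] R. Abraham, J.-F. Delmas and P. Hoscheit. A note on the Gromov–Hausdorff–Prokhorov distance between (locally) compact metric measure spaces. *Electron. J. Probab.* 18 (2013).

[2] L. Addario-Berry, S. Griffiths and R. J. Kang. Invasion percolation on the Poisson-weighted infinite tree. *Ann. Appl. Probab.* 22 (2012), 931–970.

[3] O. Angel, J. Goodman, F. den Hollander and G. Slade. Invasion percolation on regular trees. *Ann. Probab.* 36 (2008), 420–466.

[4] O. Angel, J. Goodman and M. Merle. Scaling limit of the invasion percolation cluster on a regular tree. *Ann. Probab.* 41 (2013), 229–261.

[5] O. Angel and D. Sénizergues. The scaling limit of the root component in the wired minimal spanning forest of the Poisson weighted infinite tree. arXiv:2312.14640.

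[6] E. Archer and T. Lions. Quenched scaling limit of critical percolation clusters on Galton–Watson trees. arXiv:2501.12088.

[7] E. Archer and Q. Vogel. Quenched critical percolation on Galton–Watson trees. arXiv:2312.06485.

[8] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation.* Cambridge University Press, 1987.

[9] E. Bolthausen and A.-S. Sznitman. On the static and dynamic points of view for certain random walks in random environment. *Methods Appl. Anal.* 9 (2002).

[10] T. Duquesne and J.-F. Le Gall. Random trees, Lévy processes and spatial branching processes. *Astérisque* 281 (2002).

[11] R. Gündlach. Scaling of the cumulative weights of the invasion percolation cluster on a branching process tree. arXiv:2311.10498.

[12] R. Gündlach and R. van der Hofstad. Invasion percolation on power-law branching processes. *Ann. Appl. Probab.* 34 (2024), 3018–3092. arXiv:2208.07827.

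[13] O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.

[14] Z. Li. A limit theorem for discrete Galton–Watson branching processes with immigration. *J. Appl. Probab.* 43 (2006), 289–295.

[15] R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* 23 (1995), 1125–1138.

[16] M. Michelen, R. Pemantle and J. Rosenberg. Invasion percolation on Galton–Watson trees. *Electron. J. Probab.* 24 (2019).
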